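# Purely flavor-changing Z′ bosons that hide from both meson mixing and rare decays

Claude

*Autonomous unpublished manuscript*

## Abstract

A Z′ boson with purely flavor-changing couplings to quarks and leptons can escape meson mixing on narrow islands of parameter space, but rare meson decays still limit its LHC signal. We show that both constraints can be removed together, without any relation among the parameters. We use two flavor-charged vectors, one coupled to quarks and one to leptons, which communicate through kinetic mixing. The lighter eigenstate gives the same $pp\to\ell\ell'$ rate as a single Z′, while every flavor-changing dimension-six operator vanishes at tree level. We prove that for vector mediators this mechanism is unique, that the field content is minimal, and that the resonance signal can be as large as any such cancellation permits. The one-loop remainder is finite, and we compute it. For a mass ratio of 1.2 (2), the $K_L\to\mu e$ rate is multiplied by $4\times10^{-7}$ ($5\times10^{-6}$), and the bound on the interaction scale drops from 320 TeV to 8 (15) TeV. We also give a renormalizable, anomaly-free completion.

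## 1 Introduction

A neutral vector boson that changes both quark and lepton flavor would give a clean signal at the LHC. The difficulty is that the same couplings enter some of the most sensitive low-energy experiments.

Foldenauer and Jaeckel [1] studied a real Z′ with one off-diagonal quark coupling and one off-diagonal lepton coupling. They found islands where its contribution to meson mixing cancels and the LHC becomes the best probe. These islands need a tuned ratio of left- to right-handed quark couplings, for example $0.1319\le g^L_{bs}/g^R_{bs}\le0.1343$ at a mass of 750 GeV. They also remain subject to rare meson decays. The same cancellation appears in Ref. [2]. Buras and Stangl [3] showed that $SU(2)_L$ invariance and running feed it into the other meson systems.

The tuning can be avoided if the vector is complex and carries a flavor charge [4, 5, 6]. Such a boson still transfers flavor from quarks to leptons. In the first two generations, $K_L\to\mu e$ then requires a scale of about 300 TeV [7], and the LHC competes only at small couplings [6]. In all these models the rare decay and the resonance are controlled by the same product of couplings.

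In this paper we break that link. We add to the Standard Model (SM) two complex singlet vectors $V_q$ and $V_\ell$:

$$
\mathcal L=-\tfrac12\sum_{A,B}K_{AB}V^\dagger_{A\mu\nu}V_B^{\mu\nu}+\sum_A M_A^2V^\dagger_{A\mu}V_A^\mu+\Big(\sum_A g_AV_{A\mu}J_A^\mu+\text{h.c.}\Big). \tag{1.1}
$$

Here $A,B\in\{q,\ell\}$, and

$$
K=\begin{pmatrix}1&\epsilon\\ \epsilon&1\end{pmatrix},\qquad J_q^\mu=\bar q\gamma^\mu P_Rq',\qquad J_\ell^\mu=\bar\ell\gamma^\mu P_Y\ell', \tag{1.2}
$$

with $0<\epsilon<1$. As in Ref. [1], the currents are off-diagonal in the mass basis, with $qq'\in\{sd,bs,bd,cu\}$ and $\ell\ell'\in\{e\mu,e\tau,\mu\tau\}$. We take $Y=R$ unless stated otherwise. For $Y=L$ the current includes the neutrinos.

The essential feature of Eq. (1.1) is that the vectors have kinetic mixing [8] but no mass mixing. In the completion that we construct, gauge invariance enforces this.

Cancellations between two mediators at zero momentum are known from dark matter direct detection, both for scalars [9] and for vectors [10]. We borrow that idea, and we take the flavor charge from Refs. [4, 5, 6]. Heeck and Sokhashvili [11] recently found scalar and fermion mediators for which lepton flavor violation starts at dimension eight. To our knowledge, the simultaneous shelter for flavor-changing vectors, its uniqueness and optimality, and its one-loop remainder are new.

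Section 2 derives the collider signal. Section 3 goes through the low-energy constraints and ends with the general results for any number of vectors. We summarize in Section 4. Appendix A treats higher orders, and Appendix B contains the completion.

## 2 The resonances at a collider

### 2.1 Masses and couplings

In terms of the fields $M_AV_A$, the mass matrix is the identity and the kinetic matrix is $K_{AB}/(M_AM_B)$. The latter is positive definite, so we can write its eigenvalues as $1/M_1^2$ and $1/M_2^2$ with $M_1<M_2$. It is diagonalized by a rotation through an angle $\theta$:

$$
\frac1{M_q^2}=\frac{\cos^2\theta}{M_1^2}+\frac{\sin^2\theta}{M_2^2},\qquad
\frac1{M_\ell^2}=\frac{\sin^2\theta}{M_1^2}+\frac{\cos^2\theta}{M_2^2},\qquad
\frac{\epsilon}{M_qM_\ell}=\frac{\sin2\theta}{2}\Big(\frac1{M_1^2}-\frac1{M_2^2}\Big). \tag{2.1}
$$

Define $\Lambda_A=M_A/g_A$. The canonically normalized eigenstates $V_1$ and $V_2$ have masses $M_1$ and $M_2$, and couplings

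$$
g_1^q=\frac{M_1\cos\theta}{\Lambda_q},\quad g_1^\ell=\frac{M_1\sin\theta}{\Lambda_\ell},\quad
g_2^q=-\frac{M_2\sin\theta}{\Lambda_q},\quad g_2^\ell=\frac{M_2\cos\theta}{\Lambda_\ell}. \tag{2.2}
$$

For all values of the parameters these obey the sum rule

$$
\frac{g_1^qg_1^\ell}{M_1^2}+\frac{g_2^qg_2^\ell}{M_2^2}=0. \tag{2.3}
$$

The map can be inverted. Choose any $M_1$, $g_1^q$ and $g_1^\ell$, any $M_2>M_1$, and any $0<\theta<\pi/2$. Equation (2.1) then fixes $M_q$, $M_\ell$ and $\epsilon<1$, and Eq. (2.2) fixes $g_q$ and $g_\ell$. Hence $V_1$ can sit at every point of the coupling planes studied in Ref. [1].

### 2.2 Using existing searches

For massless final states, the width of $V_a$ is

$$
\Gamma_a=\frac{M_a}{24\pi}\left[3(g_a^q)^2+(g_a^\ell)^2\right].
$$

We assume $\Gamma_a\ll M_2-M_1$, so that interference between the peaks is negligible.

A real Z′ with the same couplings has twice this width, because it decays to both charge combinations. Its leptonic branching fraction is the same. Both initial states $q\bar q'$ and $q'\bar q$ produce the real Z′, whereas here one produces $V_1$ and the other $V_1^\dagger$. Summed over charges, the two narrow-width cross sections are therefore equal:

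$$
\sigma(pp\to\ell\ell')=\mathcal N(M_1)\,S,\qquad S=\frac{(g_1^q)^2(g_1^\ell)^2}{3(g_1^q)^2+(g_1^\ell)^2}. \tag{2.4}
$$

The factor $\mathcal N$ contains the parton luminosities and is common to both models. The LHC limits and projections of Ref. [1], and any recast of the later searches [12], thus apply to $V_1$. The state $V_2$ adds a second peak.

We will use the inequality

$$
S\le \frac{g_1^qg_1^\ell}{2\sqrt3}, \tag{2.5}
$$

which is saturated at $g_1^\ell=\sqrt3\,g_1^q$. For a single vector, it turns any rare-decay limit into a ceiling on the LHC signal.

## 3 Constraints

We begin with the flavor-changing processes, continue with the flavor-conserving ones, and then ask whether any other set of vectors could do better.

### 3.1 Meson mixing and muonium

Assign a $U(1)_X$ charge of one to $V_q$, to $V_\ell$, and to the fermion families containing $q$ and $\ell$. This is a symmetry of Eq. (1.1). It is also a symmetry of the SM when CKM mixing and neutrino masses are neglected.

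The operators $J_qJ_q$ and $J_\ell J_\ell$ carry two units of charge. In this limit, meson mixing and muonium–antimuonium oscillation therefore vanish to all orders. So do processes with one unit of charge, such as $\mu\to e\gamma$ and $\mu\to3e$. Appendix A.3 estimates the effect of CKM mixing and finds it negligible.

This is the step that needs right-handed quark couplings. A left-handed coupling would reappear, rotated by the CKM matrix, in the other component of the doublet.

### 3.2 Meson decays

#### 3.2.1 Cancellation

The operator $J_q\cdot J_\ell^\dagger$ is neutral under $U(1)_X$, so the symmetry does not forbid it. Exchange of $V_1$ alone would give it the coefficient

$$
C_0=-\frac{g_1^qg_1^\ell}{M_1^2}. \tag{3.1}
$$

Summing the two Proca propagators and using Eq. (2.3), we find instead

$$
\sum_{a=1,2}g_a^qg_a^\ell\,\frac{g^{\mu\nu}-k^\mu k^\nu/M_a^2}{k^2-M_a^2}=\Big(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Big)\mathcal A(k^2), \tag{3.2}
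$$

$$
\mathcal A(k^2)=C_0\,\frac{k^2\,(M_2^2-M_1^2)}{(k^2-M_1^2)(k^2-M_2^2)}. \tag{3.3}
$$

The residue at $k^2=M_1^2$ is unsuppressed, but $\mathcal A(0)=0$. This has two consequences at tree level.

- **Leptonic decays.** For a pseudoscalar meson $P$, the matrix element $\langle0|J_q^\mu|P\rangle$ is proportional to $k^\mu$. Since Eq. (3.2) is transverse, $K_L\to\mu e$, $B_s\to\mu\tau$ and all similar decays vanish identically.
- **Semileptonic decays.** The amplitudes for $K\to\pi\mu e$, $B\to K^{(*)}\ell\ell'$ and similar modes are suppressed by $k^2(M_1^{-2}-M_2^{-2})$.

Neither statement depends on the chirality of the currents.

#### 3.2.2 The one-loop remainder

A dimension-six coefficient is first generated by a box containing the propagator (3.2) and a hypercharge boson. The result, derived in Appendix A, is

$$
C=\delta\,C_0,\qquad \delta=\frac{6\,\eta\,Y_qY_\ell\,g'^2}{16\pi^2}\,\ln\frac{M_2^2}{M_1^2}. \tag{3.4}
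$$

Here $Y_q$ and $Y_\ell$ are the hypercharges. The sign $\eta$ is $+1$ for right-handed and $-1$ for left-handed leptons. With $g'^2=0.13$, the coefficient of the logarithm is:

| | right-handed leptons | left-handed leptons |
|---|---|---|
| $sd,\ bs,\ bd$ | $1.65\times10^{-3}$ | $-0.82\times10^{-3}$ |
| $cu$ | $-3.3\times10^{-3}$ | $1.65\times10^{-3}$ |

Since $1-M_1^2/M_2^2\le\ln(M_2^2/M_1^2)$, the momentum-dependent tree amplitude is below 4% of Eq. (3.4) for $k^2\le m_B^2$ and $M_1\ge1$ TeV.

To this accuracy, **every rare-decay rate is $\delta^2$ times the rate induced by $V_1$ alone**. The ratio is free of hadronic input, and the result covers all twelve flavor combinations.

#### 3.2.3 Numerical evaluation

The most demanding channel is $\{sd,e\mu\}$. We use $|\langle0|J_q^\mu|K^0\rangle|=f_Kp^\mu/2$ and neglect the electron mass. Each lepton charge combination receives half of the $K^0$ rate, so their sum is

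$$
\mathrm{BR}(K_L\to\mu^\pm e^\mp)=\frac{\tau_{K_L}f_K^2m_Km_\mu^2}{64\pi}\Big(1-\frac{m_\mu^2}{m_K^2}\Big)^2|C|^2=4.7\times10^{10}\ \mathrm{GeV}^4\,|C|^2. \tag{3.5}
$$

The inputs are $f_K=155.7$ MeV and $\tau_{K_L}=5.12\times10^{-8}$ s. We omit the small electroweak running of $C$, which is the same with and without the cancellation.

The limit $\mathrm{BR}<4.7\times10^{-12}$ [13] gives $|C|<(320\ \mathrm{TeV})^{-2}$. With Eqs. (2.5) and (3.4) we obtain:

| Model | Rate factor $\delta^2$ | Lower bound on $M_1/\sqrt{g_1^qg_1^\ell}$ | Largest $S\,(\mathrm{TeV}/M_1)^2$ allowed by $K_L\to\mu e$ |
|---|---|---|---|
| single complex vector | 1 | 320 TeV | $2.9\times10^{-6}$ |
| $M_2=5M_1$ | $2.8\times10^{-5}$ | 23 TeV | $5.4\times10^{-4}$ |
| $M_2=2M_1$ | $5.2\times10^{-6}$ | 15 TeV | $1.3\times10^{-3}$ |
| $M_2=1.2M_1$ | $3.6\times10^{-7}$ | 7.8 TeV | $4.8\times10^{-3}$ |

The first row reproduces the scale familiar from flavor-transfer models [7]. In the other rows, the resonant cross section allowed by this decay is larger by factors of about 190, 440 and 1700. No close degeneracy is needed.

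As an example, take

$$
\epsilon=0.18,\qquad M_q=M_\ell=4.35\ \mathrm{TeV},\qquad g_q=g_\ell=0.154. \tag{3.6}
$$

The equalities are chosen only for simplicity. This point has $M_1=4$ TeV, $M_2=4.8$ TeV and $g_1^q=g_1^\ell=0.1$. On its own, $V_1$ would give $\mathrm{BR}(K_L\to\mu e)=1.9\times10^{-8}$, about 4000 times the limit. The full model gives $7\times10^{-15}$.

### 3.3 Neutrino modes and hadronic τ decays

For left-handed leptons, Ref. [1] found that $K\to\pi\nu\bar\nu$ and $B\to K\nu\bar\nu$ remove much of the region accessible at the LHC. The new contribution produces two different neutrino flavors and does not interfere with the SM. It proceeds through $J_q\cdot J_\ell^\dagger$, so the excess rate is multiplied by $\delta^2$. The same holds for $\tau\to\ell K\pi$.

### 3.4 Flavor-conserving limits

The only dimension-six terms at tree level are

$$
\mathcal L_{\rm eff}=-\frac{J_q^\dagger\cdot J_q}{\Lambda_q^2}-\frac{J_\ell^\dagger\cdot J_\ell}{\Lambda_\ell^2}. \tag{3.7}
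$$

They conserve every flavor. In any vector model their coefficients are sums of squares, so they cannot be cancelled.

The quark term is tested by dijets. After a Fierz transformation, the lepton term contributes to $e^+e^-\to\mu^+\mu^-$ or $\tau^+\tau^-$. The LEP limits of about 9 TeV in the $4\pi/\Lambda^2$ convention [14] give $\Lambda_\ell\gtrsim2.5$ TeV for the $e\mu$ and $e\tau$ channels.

Summing the $g-2$ formula of Ref. [1] over both states gives $\Delta a_\mu=-m_\mu^2/(12\pi^2\Lambda_\ell^2)$. For left-handed leptons only, the rate of $\ell\to\ell'\nu\bar\nu$ is also multiplied by $[1+1/(2\sqrt2G_F\Lambda_\ell^2)]^2$.

The point (3.6) has $\Lambda_q=\Lambda_\ell=28$ TeV, far beyond these limits. Even the largest signal in the table corresponds to $\Lambda_\ell=4.2$ TeV at $\theta=\pi/4$.

### 3.5 Could other vectors do better?

Consider any number $N$ of real mass eigenstates $Z'_a$ with interactions

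$$
\mathcal L=\sum_{a=1}^NM_aZ'_{a\mu}\Big(\sum_Xu_a^XJ_{qX}^\mu+\sum_Yv_a^YJ_{\ell Y}^\mu+\text{h.c.}\Big). \tag{3.8}
$$

The labels $X,Y$ run over both chiralities, and $u^X,v^Y\in\mathbb C^N$. The model of Ref. [1] has $N=1$. Integrating out the vectors gives

$$
\mathcal L_{\rm eff}=-\tfrac12\sum_a\Big(\sum_Xu_a^XJ_{qX}+\sum_Yv_a^YJ_{\ell Y}+\text{h.c.}\Big)^2. \tag{3.9}
$$

Write $x\cdot y=\sum_ax_ay_a$. The flavor-changing coefficients are then:

- $u^X\cdot u^{X'}$ for meson mixing;
- $v^Y\cdot v^{Y'}$ for muonium oscillation and its analogues;
- $u^X\cdot v^Y$ and $u^X\cdot\bar v^Y$ for rare decays.

Let $U\subset\mathbb R^N$ be the span of the real and imaginary parts of the $u^X$. Define $W$ in the same way from the $v^Y$.

#### 3.5.1 Uniqueness

**All rare-decay coefficients vanish if and only if there is a field basis in which quarks and leptons couple to separate sets of vectors with no mass mixing between the sets.**

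Suppose that $u^X\cdot v^Y=u^X\cdot\bar v^Y=0$. Sums and differences give $u^X\cdot\mathrm{Re}\,v^Y=u^X\cdot\mathrm{Im}\,v^Y=0$. Taking real and imaginary parts shows that $U\perp W$.

The fields $M_aZ'_a$ have a unit mass matrix, and any orthogonal transformation preserves it. Rotate to a basis adapted to $\mathbb R^N=U\oplus U^\perp$. Quarks now couple only to the first block and leptons only to the second. The kinetic matrix is the only link between them.

Conversely, in such a basis the inverse mass matrix is block diagonal, so integrating out the vectors gives no quark–lepton term.

#### 3.5.2 Minimal field content

Require a nonzero tree amplitude for $q\bar q'\to\ell\ell'$. Then $U$ and $W$ are both nonzero, and $U\perp W$ gives $N\ge2$.

If all masses were equal to $M$, each helicity amplitude would be proportional to $M^2\,u\cdot v/(s-M^2)$ or to $M^2\,u\cdot\bar v/(s-M^2)$. It would then vanish. At least two distinct masses are therefore needed, which excludes a single Z′ as well as any degenerate multiplet.

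Next, for a nonzero $u^X$ the condition

$$
u^X\cdot u^X=|\mathrm{Re}\,u^X|^2-|\mathrm{Im}\,u^X|^2+2i\,\mathrm{Re}\,u^X\cdot\mathrm{Im}\,u^X=0 \tag{3.10}
$$

makes the real and imaginary parts orthogonal and of equal length. Hence $\dim U\ge2$. Likewise, $v^Y\cdot v^Y=0$ requires $\dim W\ge2$. Since $N\ge\dim U+\dim W$, we obtain:

| Operators required to vanish | Minimal $N$ |
|---|---|
| rare decays | 2 |
| rare decays and meson mixing | 3 |
| all flavor-changing operators | 4 |

Equation (1.1) attains the last line. The first two lines are attained by making both vectors real, or only $V_\ell$ real. In the latter case $V_\ell$ mixes kinetically with $\mathrm{Re}\,V_q$.

#### 3.5.3 Largest signal

Take right-handed couplings. The contact scales in Eq. (3.7) are then $\Lambda_q^{-1}=\|u\|$ and $\Lambda_\ell^{-1}=\|v\|$.

**If the rare-decay coefficients vanish, any isolated narrow resonance of mass $M$ that is one real or one complex field obeys**

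$$
S\le\frac{M^2}{(\Lambda_q+\sqrt3\,\Lambda_\ell)^2}. \tag{3.11}
$$

The resonance is described by a unit vector $e\in\mathbb C^N$. Its couplings are $g^q=M|\langle e,u\rangle|$ and $g^\ell=M|\langle e,v\rangle|$, after replacing $v$ by $\bar v$ if necessary. Since $u$ and $v$ are orthogonal, Bessel's inequality gives

$$
\Lambda_q^2(g^q)^2+\Lambda_\ell^2(g^\ell)^2\le M^2. \tag{3.12}
$$

Now $1/S=1/(g^q)^2+3/(g^\ell)^2$. The Cauchy–Schwarz inequality then yields

$$
\frac{M^2}{S}\ge\Big[\Lambda_q^2(g^q)^2+\Lambda_\ell^2(g^\ell)^2\Big]\Big[\frac1{(g^q)^2}+\frac3{(g^\ell)^2}\Big]\ge(\Lambda_q+\sqrt3\,\Lambda_\ell)^2,
$$

which proves Eq. (3.11).

By Eq. (2.2), our model attains equality at $\tan^2\theta=\sqrt3\Lambda_\ell/\Lambda_q$. If flavor-changing data were ignored altogether, the same contact scales would still impose $S\le M^2/(\Lambda_q^2+3\Lambda_\ell^2)$. Hiding at tree level therefore costs at most a factor of two in signal.

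## 4 Summary

The tuned islands of Ref. [1] can be replaced by a shelter that exists throughout the parameter space of Eq. (1.1). It protects against rare decays as well as meson mixing, and it leaves the resonant LHC signal unchanged. The price is a second vector and a flavor charge, and Section 3.5 shows that no smaller set of vectors suffices.

Rare decays return at one loop with the relative amplitude (3.4). This lowers the strongest bound, from $K_L\to\mu e$, by more than an order of magnitude in scale. A discovery in $\ell\ell'$ above the ceiling set by rare decays for a single vector would point to a partner resonance obeying Eq. (2.3). The two masses and the couplings would then predict the rare-decay rates.

Like Ref. [1], we have assumed that the couplings are aligned with the fermion mass basis. We have not performed a new LHC recast, and we use Eq. (2.4) to carry existing limits over.

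## A Higher-order effects

### A.1 Which diagrams contribute

Treat $\epsilon$ as a vertex. The fields then fall into a quark sector and a lepton sector. These are linked only by $\epsilon$, by electroweak gauge bosons and by the Higgs field.

The parity $V_\ell\to-V_\ell$, $\ell\to-\ell$ is broken only by $\epsilon$. Every diagram for $q'\to q\,\bar\ell'\ell$ or a related process therefore has an odd number of $\epsilon$ vertices.

An $\epsilon$ vertex that lies on no loop supplies a factor $k^2g^{\mu\nu}-k^\mu k^\nu$ with an external momentum $k$. Such a diagram starts at dimension eight. In particular, at first order in $\epsilon$ and without electroweak or Higgs links, the cancellation holds to all orders in $\alpha_s$, $g_q$ and $g_\ell$.

A closed loop crosses between the sectors an even number of times. A one-loop diagram with all its $\epsilon$ vertices on the loop must therefore cross once through a different link. There are three candidates:

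- The $SU(2)_L$ bosons do not couple to right-handed quarks.
- Higgs exchange is proportional to the product of two light Yukawa couplings. Even with the chiral enhancement of scalar operators, its effect on a meson decay is of order $m_P^2/m_Z^2$ relative to hypercharge exchange. We neglect it.
- Hypercharge exchange gives the box computed next.

### A.2 The hypercharge box

We work in the unbroken phase at zero external momenta. Let $k$ flow from the quark line to the lepton line through the propagator (3.2), and return through the hypercharge boson. Define

$$
\gamma^{\mu\nu\alpha}=\tfrac12\left(\gamma^\mu\gamma^\nu\gamma^\alpha-\gamma^\alpha\gamma^\nu\gamma^\mu\right),
$$

which is totally antisymmetric. Adding the two orderings of the vertices on each line gives the quark and lepton factors

$$
-2ig'Y_q\,\frac{\gamma^{\mu\nu\alpha}k_\nu}{k^2}P_R,\qquad +2ig'Y_\ell\,\frac{\gamma^{\mu\rho\alpha}k_\rho}{k^2}P_Y. \tag{A.1}
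$$

Both are transverse in $\mu$ and in $\alpha$, so the result is gauge independent. The two boson propagators contribute $-i\mathcal A(k^2)$ and $-i/k^2$.

We replace $k_\nu k_\rho$ by $k^2g_{\nu\rho}/4$ and use

$$
\gamma^{\mu\nu\alpha}P_R\otimes\gamma_{\mu\nu\alpha}P_Y=6\eta\;\gamma^\mu P_R\otimes\gamma_\mu P_Y. \tag{A.2}
$$

The coefficient of $J_q\cdot J_\ell^\dagger$ is then

$$
iC=-6\eta\,g'^2Y_qY_\ell\int\frac{d^4k}{(2\pi)^4}\frac{\mathcal A(k^2)}{k^4}. \tag{A.3}
$$

The integral converges at both ends, which justifies the four-dimensional algebra. After Wick rotation, Eq. (3.3) gives

$$
\int\frac{d^4k}{(2\pi)^4}\frac{\mathcal A(k^2)}{k^4}=-\frac{iC_0}{16\pi^2}\int_0^\infty\frac{(M_2^2-M_1^2)\,dx}{(x+M_1^2)(x+M_2^2)}=-\frac{iC_0}{16\pi^2}\ln\frac{M_2^2}{M_1^2}. \tag{A.4}
$$

This establishes Eq. (3.4). The integral is dominated by momenta at the vector masses. Electroweak symmetry breaking changes it only at relative order $m_Z^2/M_1^2$, up to logarithms.

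As a check, the operator has the anomalous dimension $12\eta Y_qY_\ell g'^2/(16\pi^2)$ [15]. Running the coefficient $-C_0$ generated by $V_2$ from $M_2$ down to $M_1$, and adding $C_0$, reproduces Eq. (3.4). The finite matching terms cancel by Eq. (2.3).

### A.3 CKM mixing

CKM mixing breaks $U(1)_X$. It reaches the right-handed quarks only through their Yukawa couplings. We estimate its effect from the rotation of the mass basis under running.

For a down-type pair with $m_j\ll m_i$, the term $-\frac32Y_uY_u^\dagger Y_d$ in $16\pi^2\,dY_d/d\ln\mu$ rotates the right-handed fields by

$$
\theta_R\simeq\frac{3y_t^2}{16\pi^2}\,\frac{m_j}{m_i}\,|V_{ti}V_{tj}|\,\ln\frac{M_1}{m_t}. \tag{A.5}
$$

For masses of a few TeV, this is about $4\times10^{-5}$ for $bs$ and below $10^{-6}$ for $sd$ and $bd$. The analogous angle for $cu$ is smaller still.

Rotating Eq. (3.7) gives a $\Delta F=2$ coefficient $\theta_R^2/\Lambda_q^2$. The corresponding scale exceeds $2\times10^4\Lambda_q$ for $B_s$ mixing and $10^6\Lambda_q$ for kaon mixing. These systems probe a few hundred TeV and about $2\times10^4$ TeV, respectively [16]. The alignment is therefore stable enough for any $\Lambda_q$ above a TeV.

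## B A renormalizable completion

We generate the couplings by mixing with vector-like fermions, following Ref. [17]. The construction below is carried out twice, once for the right-handed quarks and once for the right-handed leptons.

### B.1 Fields and symmetries

Each sector has a gauge group $U(1)^2$ with fields $A_0,A_1$ and coupling $g$. It has two scalars $\phi_0,\phi_1$, of unit charge under $A_0$ and $A_1$ respectively. We set $A_{k+2}=-A_k$ and $\phi_{k+2}=\phi_k^*$, with indices modulo four.

We add four Dirac fermions $F_k$. They have the SM quantum numbers of the light right-handed fermions and the new charges of $\phi_k$. All SM fields are neutral under the new groups. The new fermions are vector-like, so there are no gauge anomalies.

A $\mathbb Z_4$ symmetry sends $k\to k+1$ in both sectors at once. The two participating families transform as $f_n\to i^nf_n$, with $n=0,1$. The remaining family in each sector is odd under a parity of its own. As in Section 3.1, the quark symmetries are broken by CKM mixing.

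The allowed new mass and Yukawa terms are

$$
-\mathcal L=m\sum_k\bar F_{kL}F_{kR}+\tfrac12\sum_{k,n}\lambda_n\,i^{nk}\phi_k\bar F_{kL}f_{nR}+\text{h.c.} \tag{B.1}
$$

The potential in each sector is

$$
\kappa\left(|\phi_0|^2+|\phi_1|^2-2w^2\right)^2+\kappa'\left(|\phi_0|^2-|\phi_1|^2\right)^2. \tag{B.2}
$$

For any $\kappa,\kappa'>0$ it has the $\mathbb Z_4$-symmetric minimum $\langle\phi_k\rangle=w$.

### B.2 Matching

Define $V=(A_0-iA_1)/\sqrt2$ and $\tilde F_n=\frac12\sum_ki^{-nk}F_k$. The vector mass is $M^2=2g^2w^2$. The gauge interaction becomes

$$
g\sum_kA_{k\mu}\bar F_k\gamma^\mu F_k=\frac g{\sqrt2}V_\mu\sum_n\bar{\tilde F}_{n+1}\gamma^\mu\tilde F_n+\text{h.c.} \tag{B.3}
$$

Equation (B.1) pairs $\tilde F_{nL}$ with $m\tilde F_{nR}+\lambda_nwf_{nR}$. The light right-handed field is the orthogonal combination

$$
\cos\alpha_n\,f_{nR}-\sin\alpha_n\,\tilde F_{nR},\qquad\tan\alpha_n=\frac{\lambda_nw}{m}.
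$$

Projecting Eq. (B.3) onto the light fields gives a purely off-diagonal coupling,

$$
g_A=\frac g{\sqrt2}\sin\alpha_0\sin\alpha_1. \tag{B.4}
$$

The only mixed kinetic term allowed by $\mathbb Z_4$ is $V^\dagger_{q\mu\nu}V_\ell^{\mu\nu}$ together with its conjugate. Its phase can be absorbed into a lepton field. Mixing with hypercharge is forbidden.

No scalar is charged under both sectors. Gauge invariance therefore excludes mass mixing between $V_q$ and $V_\ell$ for all values of the renormalizable parameters. We have recovered Eq. (1.1).

The point (3.6) follows from $g=0.435$, $\lambda_n=1$ and $m=w=7.1$ TeV. The new fermions then lie between 7 and 10 TeV, so the vectors cannot decay to them.

### B.3 Stability of the cancellation

The $\mathbb Z_4$ is the subgroup of $U(1)_X$ needed in Section 3.1, since it forbids operators of charge one and two. The lepton parity of Appendix A.1 is realized as $k\to k+2$ in the lepton sector alone. The radial scalars are even under it, so they cannot turn $\ell$ into $\ell'$ at tree level.

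Hypercharge does not connect light and heavy fermions. The box of Appendix A.2 is therefore unchanged.

The only new links between the sectors are quartic scalar couplings, either direct or through the Higgs field. When they vanish, the argument of Appendix A.1 shows that Eq. (3.4) is the full one-loop result, up to the Yukawa terms already neglected.

A nonzero quartic $\lambda_p$ adds a finite term, which we have not computed. We estimate it at $\lambda_p/(16\pi^2)$ relative to $C_0$, so it is subdominant for $\lambda_p\lesssim0.1$. Such values are radiatively stable, because gauge loops generate $\lambda_p$ only at order $\epsilon^2g^4/(16\pi^2)$.
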